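\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lm}{\Lambda}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hD}{\widehat{\mathfrak{D}}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
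\DeclareMathOperator{\GK}{GKdim}

\title{A sphere theorem for Jacobi algebras\\ and its application to finite determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue, for quivers with potential, of the trichotomy given by the sphere theorem for three-manifolds. Suppose that the Jacobi algebra of a potential is infinite dimensional and has a prime tangent cone. Then the Ginzburg dg-algebra has cohomology only in degree zero, so that the Jacobi algebra is $3$-Calabi-Yau, unless the tangent cone has linear growth or contains a free subalgebra of rank two. The main ingredient is a theorem on the ends of an arbitrary finitely generated prime graded algebra, which turns an outer double derivation into finite dimensional representations. As an application we give a partial answer to the question of Hua and Zhou whether finitely determined potentials have finite dimensional Jacobi algebras.
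\end{abstract}

\section{Introduction}

Let $M$ be a closed orientable three-manifold with infinite fundamental group $\pi$. Poincar\'e duality identifies $\pi_2(M)$ with $H^1(\pi,\ZZ\pi)$, so $M$ is aspherical unless $\pi$ has more than one end. In the latter case $\pi$ splits over a finite subgroup, by the sphere theorem of Papakyriakopoulos \cite{Pap} or by the theorem of Stallings on ends \cite{Sta}. Consequently $M$ is aspherical, or $\pi$ is virtually cyclic, or $\pi$ contains a free group of rank two.

We prove the same trichotomy for Jacobi algebras. Let $k$ be a field, $Q$ a finite quiver and $\Phi$ a formal potential on $Q$ of order $\geq 2$. The complete Ginzburg dg-algebra $\hD(Q,\Phi)$ satisfies a three dimensional duality \cite{Gin,KY} and plays the part of $M$. Its zeroth cohomology is the Jacobi algebra $\hL(Q,\Phi)$, which plays the part of $\pi$. A choice of positive weights for the arrows filters $\hL(Q,\Phi)$, and we call the associated graded algebra a \emph{tangent cone}. When $\Phi$ is weighted homogeneous, the tangent cone is the ordinary graded Jacobi algebra $\Lm(Q,\Phi)$. We call a graded algebra \emph{large} if it has a homomorphism to a matrix algebra over a free algebra under which two homogeneous elements freely generate a free subalgebra.

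\begin{maintheorem}[Theorem \ref{sphere}]\label{A}
Suppose that a tangent cone $G$ of $\hL(Q,\Phi)$ is prime and that $G\neq k$. Then at least one of the following holds.
\begin{enumerate}
\item[$(1)$] The projection $\hD(Q,\Phi)\to\hL(Q,\Phi)$ is a quasi-isomorphism, and $\hL(Q,\Phi)$ is topologically $3$-Calabi-Yau.
\item[$(2)$] The dimensions $\dim G_n$ are bounded.
\item[$(3)$] $G$ is large.
\end{enumerate}
\end{maintheorem}

For instance, a prime graded Jacobi algebra whose growth is faster than linear and slower than exponential is automatically $3$-Calabi-Yau. Its Hilbert series is then rational and can be read off from the quiver and the weights. So a prime graded Jacobi algebra has neither intermediate growth nor non-integral Gelfand-Kirillov dimension (Corollary \ref{growth}).

The problem of deciding which potentials give Calabi-Yau algebras goes back to Ginzburg \cite{Gin} and Bocklandt \cite{Boc}, who reduced it to the exactness of a self-dual complex of bimodules. For dimer models this exactness was deduced from consistency or cancellation conditions by Mozgovoy and Reineke \cite{MoR}, Davison \cite{Dav} and Broomhead \cite{Bro}. Iyudu and Shkarin \cite{IS} analysed it for potentials with few generators. At the other extreme, Brown and Wemyss \cite{BW} studied local Jacobi algebras of at most linear growth. Theorem \ref{A} applies to every quiver, and it requires neither a combinatorial model nor a basis of the algebra.

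The algebraic counterpart of $H^1(\pi,\ZZ\pi)$ is the space of double derivations $A\to A\ot A$ modulo the inner ones. Theorem \ref{A} rests on the following result about this space, in which no potential appears and $A$ need not be finitely presented.

\begin{maintheorem}[Theorem \ref{ends}]\label{B}
Let $A$ be a prime graded quotient of a positively weighted path algebra. If $A$ has an outer double derivation, then $A$ has a finite dimensional representation that is not nilpotent. Moreover, either the dimensions $\dim A_n$ are bounded or $A$ is large.
\end{maintheorem}

Our motivation comes from finite determinacy. On the way to their noncommutative Mather-Yau theorem, Hua and Zhou showed that a potential with finite dimensional Jacobi algebra is finitely determined \cite[Theorem 3.16]{HZ1}. They later proved that, in characteristic zero, finite determinacy is equivalent to finite dimensionality of the trace space of the Jacobi algebra \cite[Theorem 1.1]{HZ2}. This left the following question \cite[Question 1.3]{HZ2}, which they also pose for the rigid potentials of \cite{DWZ}: \textbf{can a finitely determined potential have an infinite dimensional Jacobi algebra?}

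\begin{maintheorem}[Theorems \ref{formal-trace} and \ref{graded-trace}]\label{C}
Let $k=\CC$. Suppose that $\Phi$ is finitely determined and that $\hL(Q,\Phi)$ has a prime tangent cone $G\neq\CC$. Then $\hL(Q,\Phi)$ is topologically $3$-Calabi-Yau. If in addition $\Phi$ is homogeneous for the chosen weights, then $\GK G\geq4$ and the centre of $G$ has transcendence degree at least two, although all finite dimensional representations of $G$ are nilpotent.
\end{maintheorem}

Thus a prime graded Jacobi algebra cannot be an example if its Gelfand-Kirillov dimension is less than four, or if its centre has transcendence degree at most one. This falls short of a full answer to the question. We do not treat tangent cones that are not prime, or inhomogeneous Calabi-Yau potentials. Nor have we excluded the last case of Theorem \ref{C}, though we know no algebra with those properties.

Here is the idea behind Theorem \ref{B}. We regard a double derivation as an operation that cuts a long word in two. An inner derivation cuts only near the ends of the word, while an outer one must cut some word in the middle. Cutting pieces of prescribed lengths off the left end commutes with right multiplication. It therefore defines a linear automaton with finitely many states, in the spirit of Sch\"utzenberger \cite{Sch}, which is the same thing as a finite dimensional representation. Primeness lets us join the right side of one cut to the left side of the next, and this keeps the representation from being nilpotent. For the Calabi-Yau case of Theorem \ref{C} we use the Euler characteristic of graded cyclic homology, a method due to Igusa \cite{Igu} and to Etingof and Ginzburg \cite{EG}.

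Section \ref{sec:pre} fixes notation and restates Ginzburg's exactness criterion in terms of double derivations. Theorem \ref{B} is proved in Section \ref{sec:ends}, Theorem \ref{A} in Section \ref{sec:sphere}, and Theorem \ref{C} in Section \ref{sec:fd}.

\section{Preliminaries}\label{sec:pre}

We fix a field $k$ and a finite quiver $Q$, and put $l=kQ_0=\bigoplus ke_i$. Paths are composed from left to right, so that $a=e_{s(a)}ae_{t(a)}$ for an arrow $a$. Each arrow has a weight $|a|\in\ZZ_{>0}$. A tensor product without subscript is taken over $k$.

\subsection{Basic terminology}

By a \emph{graded algebra} we mean a quotient $A=\bigoplus_{n\geq0}A_n$ of $kQ$ by a homogeneous ideal, with $A_0=l$. We write $|x|$ for the degree of a homogeneous element. The algebra is \emph{prime} if $bAa\neq0$ for all nonzero $a,b\in A$. If $A$ is prime and $A\neq k$, then $A_{>0}$ is nonzero and not nilpotent. Hence each $A_{>n}$ is a nonzero ideal, and
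\begin{equation}\label{ann}
A_{>n}\,x=0\quad\text{or}\quad x\,A_{>n}=0\qquad\Longrightarrow\qquad x=0.
\end{equation}

We give $A\ot A$ the outer bimodule structure $u(x\ot y)v=ux\ot yv$. A \emph{double derivation} is a derivation $\delta:A\to A\ot A$ that vanishes on $l$; see \cite{VdB}. It is \emph{inner} if it has the form $\ad\xi:x\mapsto x\xi-\xi x$, and \emph{outer} otherwise. It has \emph{degree} $d$ if $\delta(A_n)\subseteq(A\ot A)_{n+d}$ for all $n$. As $A$ is finitely generated, every double derivation is a finite sum of homogeneous ones.

A \emph{representation} is a finite dimensional right module, not necessarily graded. It is \emph{nilpotent} if $A_{>0}$ acts nilpotently. We use Levitzki's theorem \cite[Theorem 2.1.7]{RR} in the following form: a multiplicative semigroup of nilpotent $r\times r$ matrices over a field is strictly triangular in some basis. It shows that in a non-nilpotent representation some homogeneous element of positive degree acts non-nilpotently.

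\begin{definition}
A graded algebra $A$ is \emph{large} if there are a free algebra $F$, a homomorphism $\rho:A\to M_N(F)$ and homogeneous elements $x_0,x_1\in A$ such that $\rho(x_0),\rho(x_1)$ freely generate a free algebra.
\end{definition}

In that case $x_0,x_1$ themselves generate a free subalgebra, so $A$ has exponential growth.

\subsection{Jacobi algebras and Ginzburg dg-algebras}

A \emph{potential} $\Phi$ is a formal linear combination of cycles of length $\geq2$, taken up to rotation. The cyclic derivative of a cycle $p$ is $D_ap=\sum_{p=uav}vu$. The Jacobi algebra $\hL=\hL(Q,\Phi)$ is the quotient of the complete path algebra by the closed ideal generated by the elements $D_a\Phi$.

Let $\cF^n\hL$ be the image of the series all of whose terms have weight $\geq n$. The \emph{tangent cone} is the graded algebra
\[
G=\bigoplus_{n\geq0}\cF^n\hL/\cF^{n+1}\hL .
\]
The completed tensor product $\hL\hot\hL$ is complete for the filtration by total weight, and its associated graded bimodule is $G\ot G$. A double derivation of $\hL$ is a continuous derivation $\hL\to\hL\hot\hL$ that vanishes on $l$. If $\Phi$ is homogeneous, then $G$ equals $\Lm=\Lm(Q,\Phi)=kQ/(D_a\Phi:a\in Q_1)$, and $\hL=\prod_n\Lm_n$.

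The Ginzburg dg-algebra $\hD=\hD(Q,\Phi)$ is the complete path algebra on the arrows $a$ in degree $0$, arrows $\theta_a:t(a)\to s(a)$ in degree $-1$, and loops $t_i$ in degree $-2$. Its differential is given by
\[
\fd\theta_a=D_a\Phi,\qquad \fd t_i=e_i\Big(\sum_a[a,\theta_a]\Big)e_i .
\]
One has $H^0(\hD)=\hL$, and $\hD$ is topologically $3$-Calabi-Yau for every $\Phi$ \cite[Theorem A.17]{KY}.

\subsection{Aspherical potentials}

Let $V_1,V_2,V_3$ be the $l$-bimodules spanned by the $a$, the $\theta_a$ and the $t_i$ respectively. Put $K_0=\hL\hot_l\hL$ and $K_j=\hL\hot_lV_j\hot_l\hL$. We write elements of $K_j$ as convergent sums of symbols $u\langle x\rangle v$ with $x\in V_j$. The \emph{Ginzburg complex} is
\begin{equation}\label{K}
0\to K_3\xrightarrow{d_3}K_2\xrightarrow{d_2}K_1\xrightarrow{d_1}K_0\to\hL\to0 .
\end{equation}
Its maps are
\[
d_1\langle a\rangle=a\ot1-1\ot a,\qquad
d_2\langle\theta_a\rangle=\sum_{D_a\Phi=pbq}p\langle b\rangle q,\qquad
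d_3\langle t_i\rangle=\sum_{s(a)=i}a\langle\theta_a\rangle-\sum_{t(a)=i}\langle\theta_a\rangle a .
\]
The middle sum runs, with coefficients, over all occurrences of an arrow $b$ in the terms of $D_a\Phi$. The part $K_2\to K_1\to K_0\to\hL\to0$ is the standard exact sequence attached to a presentation by generators and relations.

\begin{definition}
The potential $\Phi$ is \emph{aspherical} if \eqref{K} is exact.
\end{definition}

The next statement is a version of \cite[Theorem 5.3.1]{Gin}. We include a proof in the form we need.

\begin{prop}\label{criterion}
The potential $\Phi$ is aspherical if and only if every double derivation of $\hL$ is inner and $\ad\xi\neq0$ for every nonzero $\xi\in\hL\hot\hL$. In this case $\hD\to\hL$ is a quasi-isomorphism, and so $\hL$ is topologically $3$-Calabi-Yau.
\end{prop}

\begin{proof}
To $\eta=\sum u\langle\theta_a\rangle v\in K_2$ attach the derivation $\delta_\eta$ of the complete path algebra with values in $\hL\hot\hL$ such that $\delta_\eta(a)=\sum v\ot u$, the sum being over the terms involving $\theta_a$. This identifies $K_2$ with the space of all such continuous derivations vanishing on $l$.

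Each way of writing a term of $\Phi$, up to rotation, as $apbq$ contributes $up\langle b\rangle qv$ to $d_2\eta$. It also contributes $qv\ot up$ to $\delta_\eta(D_b\Phi)$. Hence $d_2\eta=0$ if and only if $\delta_\eta$ descends to $\hL$. Next, $d_3(u\langle t_i\rangle v)$ corresponds to $-\ad(v\ot u)$, and $u\langle t_i\rangle v\mapsto v\ot u$ identifies $K_3$ with the centralizer of $l$ in $\hL\hot\hL$. This proves the equivalence.

Suppose that \eqref{K} is exact. The augmentation ideal of $\hD$ is a finite semi-free left module on the generators $a,\theta_a,t_i$. So the cone $C$ of its inclusion into $\hD$ is a semi-free resolution of $l$, and $\hL\ot_{\hD}C\cong K_\bullet\hot_{\hL}l$. The complex \eqref{K} consists of projective pseudocompact right modules, so it splits as a complex of right modules. Thus $\hL\ot_{\hD}C$ also resolves $l$, and $N\ot_{\hD}C$ is acyclic for $N=\ker(\hD\to\hL)$.

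If $N$ had cohomology, take the largest $j$ with $H^j(N)\neq0$. Then
\[
H^j(N\ot_{\hD}C)=H^j(N)\Big/\sum_aH^j(N)\,a .
\]
This is nonzero by Nakayama's lemma for pseudocompact modules, a contradiction.
\end{proof}

Suppose that $\Phi$ is homogeneous of weight $w$ and aspherical. Then $|a|<w$ for every arrow. Otherwise $a$ would not occur in $\Phi$, and there would be a double derivation of $\hL$ sending $a$ to $e_{s(a)}\ot e_{t(a)}$ and the other arrows to zero. It would be outer, because inner derivations send arrows into $\cF^1$.

Give $\theta_a$ weight $w-|a|$ and $t_i$ weight $w$. Then \eqref{K} and $\hD$ are the products of the weight components of their uncompleted versions. So the uncompleted Ginzburg complex is a projective bimodule resolution of $\Lm$, and the uncompleted Ginzburg dg-algebra $\fD$ is quasi-isomorphic to $\Lm$. It follows that the matrix Hilbert series $h(T)_{ij}=\sum_n\dim(e_i\Lm_ne_j)T^n$ is
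\begin{equation}\label{hilbert}
h(T)=P(T)^{-1},\qquad
P(T)_{ij}=\delta_{ij}(1-T^w)-\sum_{a:i\to j}T^{|a|}+\sum_{a:j\to i}T^{w-|a|}.
\end{equation}

\section{Ends of prime graded algebras}\label{sec:ends}

\subsection{Statement of the theorem}

\begin{theorem}\label{ends}
Let $A$ be a prime graded algebra with an outer double derivation. Then:
\begin{enumerate}
\item[$(1)$] $A$ has a representation that is not nilpotent;
\item[$(2)$] either the dimensions $\dim A_n$ are bounded, or $A$ is large.
\end{enumerate}
\end{theorem}

The proof is given at the end of the section, after three preparatory steps. Throughout, $A$ is as in the theorem, so $A\neq k$ and \eqref{ann} applies. We fix an outer double derivation $\delta$ that is homogeneous, say of degree $d\in\ZZ$.

\subsection{Cuts}

Let $\delta_m(x)$ be the component of $\delta(x)$ in $A_m\ot A$. For homogeneous $x$ it vanishes unless $0\leq m\leq|x|+d$. The Leibniz rule reads $\delta_m(xy)=\delta_m(x)y+x\delta_{m-|x|}(y)$. Therefore, for homogeneous $x$,
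\begin{align}
\delta_m(xy)&=\delta_m(x)\,y &&\text{if } |x|>m,\label{right}\\
\delta_{|x|+i}(xy)&=x\,\delta_i(y) &&\text{if } i>d.\label{left}
\end{align}

\begin{definition}
A \emph{cut} is a pair $(c,i)$ with $c\in A$ homogeneous, $d<i<|c|$ and $\delta_i(c)\neq0$.
\end{definition}

In other words, a cut is a nonzero component of some $\delta(c)$ in which both tensor factors have degree greater than $d$.

\begin{lemma}\label{cut}
A cut exists.
\end{lemma}

\begin{proof}
Suppose not. If $d<0$ this means that $\delta=0$, which is inner. So let $d\geq0$. For $u\in A_{>d}$ there is a unique decomposition
\[
\delta(u)=L(u)+R(u),\qquad L(u)\in A_{\leq d}\ot A_{>d},\quad R(u)\in A_{>d}\ot A_{\leq d}.
\]
For $u,v\in A_{>d}$, the component of $\delta(uv)$ in $A_{>d}\ot A_{>d}$ is $R(u)v+uL(v)$. Hence
\begin{equation}\label{LR}
R(u)\,v=-u\,L(v).
\end{equation}

Let $y_1,\dots,y_g$ be a basis of $A_{\leq d}$, and write $R(u)=\sum_\alpha r_\alpha(u)\ot y_\alpha$. By \eqref{ann}, the vectors $(\psi(y_1v),\dots,\psi(y_gv))$ with $v\in A_{>d}$ and $\psi\in A^*$ span $k^g$. So for each $\alpha$ there are finitely many $v_\gamma$ and $\psi_\gamma$ such that $\sum_\gamma\psi_\gamma(y_\beta v_\gamma)$ is $1$ for $\beta=\alpha$ and $0$ otherwise. Apply $1\ot\psi_\gamma$ to \eqref{LR} with $v=v_\gamma$, and sum over $\gamma$. This gives $r_\alpha(u)=uf_\alpha$ with $f_\alpha$ independent of $u$.

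Thus $R(u)=u\xi$ for $\xi=\sum_\alpha f_\alpha\ot y_\alpha$. Now \eqref{LR} and \eqref{ann} give $L(v)=-\xi v$. So the derivation $\delta'=\delta-\ad\xi$ vanishes on $A_{>d}$. For $x\in A$ and $v\in A_{>d}$ we obtain $\delta'(x)v=\delta'(xv)=0$, and hence $\delta'=0$ by \eqref{ann}. This contradicts the choice of $\delta$.
\end{proof}

We fix a cut $(c,i)$ and write
\begin{equation}\label{ab}
\delta_i(c)=\sum_{\alpha=1}^ra_\alpha\ot b_\alpha,\qquad a_\alpha\in A_i,\quad b_\alpha\in A_j,\quad j=|c|+d-i .
\end{equation}
Here $r\geq1$, and each of the families $(a_\alpha)$ and $(b_\alpha)$ is linearly independent. Note that $|c|>i\geq0$.

\subsection{Representations from cuts}

Let $\mathbf m=(m_1,\dots,m_p)$ be a sequence of nonnegative integers greater than $d$, indexed by $q\in\ZZ/p$. Let $F$ be the tensor algebra over $k$ of the external direct sum $\bigoplus_qA_{m_q}$. We write $[y]_q\in F$ for an element $y$ of the $q$-th summand. Consider the free left $F$-module of finite rank
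\[
M=\bigoplus_{q\in\ZZ/p}F\ot A_{\leq m_q}.
\]
Define linear maps $\nu_q:A\to M$ on homogeneous elements $u$ as follows. If $|u|\leq m_q$, then $\nu_q(u)$ is $1\ot u$ in the $q$-th summand. If $|u|>m_q$ and $\delta_{m_q}(u)=\sum u'\ot u''$, then
\begin{equation}\label{nu}
\nu_q(u)=\sum[u']_q\,\nu_{q+1}(u'').
\end{equation}
The recursion terminates because $|u''|=|u|+d-m_q<|u|$.

\begin{lemma}\label{automaton}
There is a right action of $A$ on $M$ by $F$-linear maps such that $\nu_q(u)\cdot x=\nu_q(ux)$ for all $u,x\in A$ and all $q$. Hence there is a homomorphism $\rho_{\mathbf m}:A\to M_N(F)$, where $N$ is the rank of $M$.
\end{lemma}

\begin{proof}
Use the formula for $|u|\leq m_q$ to define an $F$-linear operator for each $x$. We prove the formula for all homogeneous $u$ by induction on $|u|$. If $|u|>m_q$, then $\delta_{m_q}(ux)=\sum u'\ot u''x$ by \eqref{right}, and so
\[
\nu_q(u)\cdot x=\sum[u']_q\,\nu_{q+1}(u''x)=\nu_q(ux).
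\]
The elements $\nu_q(u)$ generate $M$ over $F$, so the formula implies that the action is associative and unital.
\end{proof}

A \emph{letter} of length $n$ is a pair $(z,\phi)$ with $z\in A_n$ and $\phi\in(A_{j+n+i})^*$. Its \emph{transfer matrix} is
\[
X(z,\phi)=\big(\phi(b_\alpha za_\beta)\big)_{\alpha,\beta}\in M_r(k).
\]
Let $z_q\in A_{n_q}$ for $1\leq q\leq p$, and put $m_q=j+n_q+i$. The element $b_\alpha z_qc$ has degree greater than $m_q$. By \eqref{left} and \eqref{ab}, we have $\delta_{m_q}(b_\alpha z_qc)=\sum_\beta b_\alpha z_qa_\beta\ot b_\beta$. Therefore
\begin{equation}\label{transfer}
\nu_q(b_\alpha)\cdot z_qc=\sum_\beta[b_\alpha z_qa_\beta]_q\,\nu_{q+1}(b_\beta).
\end{equation}
Since $j\leq m_1$, the elements $\nu_1(b_1),\dots,\nu_1(b_r)$ are part of a basis of $M$. By \eqref{transfer}, the element $z_1c\,z_2c\cdots z_pc$ preserves their $F$-span and acts on it by the matrix
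\begin{equation}\label{product}
\big([b_\alpha z_1a_\beta]_1\big)\,\big([b_\alpha z_2a_\beta]_2\big)\cdots\big([b_\alpha z_pa_\beta]_p\big)\in M_r(F).
\end{equation}

\subsection{The semigroup of transfer matrices}

Let $\cS\subseteq M_r(k)$ be the multiplicative semigroup generated by the transfer matrices.

\begin{lemma}\label{semigroup}
\begin{enumerate}
\item[$(1)$] For nonzero $Y,Y'\in M_r(k)$ there is $U\in\cS$ with $YUY'\neq0$.
\item[$(2)$] For nonzero $Y\in\cS$, the set $Y\cS$ contains a matrix that is not nilpotent.
\item[$(3)$] There is a nonzero $E\in\cS$ such that every product of nonzero elements of $E\cS E$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a nonzero row $(y_\alpha)$ of $Y$ and a nonzero column $(y'_\beta)$ of $Y'$. The elements $b=\sum y_\alpha b_\alpha$ and $a=\sum y'_\beta a_\beta$ are nonzero. By primeness there is a letter $(z,\phi)$ with $\phi(bza)\neq0$. This scalar is an entry of $YX(z,\phi)Y'$.

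(2) The set $Y\cS$ is a semigroup, and by (1) its elements have no common null vector. Apply Levitzki's theorem.

(3) Let $r_0$ be the least rank of a nonzero element of $\cS$. By (2) there is a non-nilpotent $E\in\cS$ of rank $r_0$. Then $E^2$ also has rank $r_0$, so $k^r=\operatorname{im}E\oplus\ker E$. A nonzero element of $E\cS E$ has rank $r_0$, hence the same image and kernel as $E$. It therefore restricts to an automorphism of $\operatorname{im}E$.
\end{proof}

\begin{prop}\label{periodic}
Let $(z,\phi)$ be a letter with $X(z,\phi)\neq0$. Then there are a representation $\rho$ of $A$ and a homogeneous $v\in A$ such that $\rho(zcv)$ is not nilpotent. Moreover, $\rho$ is obtained from some $\rho_{\mathbf m}$ by a specialization $[y]_q\mapsto\phi_q(y)$.
\end{prop}

\begin{proof}
By Lemma \ref{semigroup}(2) there are letters $(z_q,\phi_q)$ for $1\leq q\leq p$, the first of them $(z,\phi)$, such that $Y=X(z_1,\phi_1)\cdots X(z_p,\phi_p)$ is not nilpotent. Form the corresponding module $M$ and specialize along $[y]_q\mapsto\phi_q(y)$. By \eqref{product}, the element $z_1c\cdots z_pc$ acts on an invariant subspace of $k\ot_FM$ by the matrix $Y$.
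\end{proof}

\subsection{Proof of Theorem \ref{ends}}

Part (1) follows from Lemma \ref{semigroup}(1) and Proposition \ref{periodic}, since $|c|>0$. For part (2), put
\[
W_n=\sum_{\alpha,\beta}b_\alpha A_na_\beta\subseteq A_{j+n+i}.
\]
It suffices to prove the following two propositions.

\begin{prop}
If $\dim A_n$ is unbounded, then $\dim W_n$ is unbounded.
\end{prop}

\begin{proof}
For a representation $\rho$, let $J_\rho$ be the ideal spanned by the homogeneous elements of $\ker\rho$. Each homogeneous component of $A/J_\rho$ has dimension at most $(\dim\rho)^2$. As $\dim A_n$ is unbounded, every finite intersection of ideals $J_\rho$ is nonzero.

Put $a=a_1$ and $b=b_1$, and choose a homogeneous $y$ with $ayb\neq0$. We construct representations $\rho_1,\rho_2,\dots$ and homogeneous elements $y_1,y_2,\dots\in bAay$ of positive degree such that
\[
\rho_g(y_g)\text{ is not nilpotent},\qquad \rho_f(y_g)=0\quad\text{for } f<g .
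\]
Suppose that this has been done for all indices less than $g$. Let $J=\bigcap_{f<g}J_{\rho_f}$, with $J=A$ if $g=1$. By primeness there are homogeneous $u\in A$ and $u'\in J$ such that $z=u\,ayb\,u'$ satisfies $bza\neq0$. Then $X(z,\phi)\neq0$ for some $\phi$. Proposition \ref{periodic} gives a representation $\rho_g$ in which an element
\[
zcv=(uay)(bu'cv)
\]
is not nilpotent. The element $y_g=(bu'cv)(uay)$ is then not nilpotent in $\rho_g$ either, and it lies in $J\cap bAay$.

Given $g$, raise $y_1,\dots,y_g$ to positive powers of a common degree. These powers lie in $bA_nay$ for a single $n$. They are linearly independent: in a linear relation, apply $\rho_f$, where $f$ is the least index with a nonzero coefficient. Hence $\dim W_n\geq g$.
\end{proof}

\begin{prop}
If $\dim W_n$ is unbounded, then $A$ is large.
\end{prop}

\begin{proof}
Take $E$ as in Lemma \ref{semigroup}(3). By Lemma \ref{semigroup}(1), the linear maps $Y\mapsto EUYU'E$ on $M_r(k)$, for $U,U'\in\cS$, have no common kernel. Choose finitely many pairs $(U_\gamma,U'_\gamma)$, $1\leq\gamma\leq e$, for which this is already true. Fix $n$ with $\dim W_n>er^2$. For letters of length $n$ put
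\[
Y_\gamma(z,\phi)=EU_\gamma X(z,\phi)U'_\gamma E .
\]

For each $\gamma$ such that $Y_\gamma$ is not identically zero, choose a letter $(z_\gamma,\phi_\gamma)$ at which it is nonzero. There is a functional $\phi^1$ that kills all the elements $b_\alpha z_\gamma a_\beta$ and is nonzero on $W_n$. Choose $z^1\in A_n$ with $X(z^1,\phi^1)\neq0$, and then choose $\gamma$ with $Y_\gamma(z^1,\phi^1)\neq0$. Writing $Y=Y_\gamma$ and $(z^0,\phi^0)=(z_\gamma,\phi_\gamma)$, we have
\begin{equation}\label{triangular}
Y(z^0,\phi^0)\neq0,\qquad Y(z^1,\phi^1)\neq0,\qquad Y(z^0,\phi^1)=0 .
\end{equation}

Write $EU_\gamma$ and $U'_\gamma E$ as products of transfer matrices. Together they give a sequence of $p$ letters in which one position, of length $n$, is left open. Let $\mathbf m$ be the corresponding sequence of integers. For $\epsilon\in\{0,1\}$ let $x_\epsilon=z_1c\cdots z_pc$ be the element obtained by putting $z^\epsilon$ in the open position.

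For $\epsilon\in\{0,1\}^g$, the word $x_\epsilon=x_{\epsilon_1}\cdots x_{\epsilon_g}$ acts on the $F$-span of the elements $\nu_1(b_\alpha)$. By \eqref{product}, its matrix $Z_\epsilon$ has entries in
\[
(A_{m_1}\ot\cdots\ot A_{m_p})^{\ot g}\subseteq F .
\]
For $\eta\in\{0,1\}^g$, apply to these entries the tensor product of the functionals of the letters, with $\phi^{\eta_1},\dots,\phi^{\eta_g}$ in the open positions. The result is
\[
Y(z^{\epsilon_1},\phi^{\eta_1})\cdots Y(z^{\epsilon_g},\phi^{\eta_g}).
\]
By \eqref{triangular} this vanishes unless $\eta\leq\epsilon$ in each coordinate. By Lemma \ref{semigroup}(3) it is nonzero for $\eta=\epsilon$. So the matrices $Z_\epsilon$ with $\epsilon\in\{0,1\}^g$ are linearly independent. Words of different lengths give matrices of different tensor degrees. Hence $\rho_{\mathbf m}(x_0)$ and $\rho_{\mathbf m}(x_1)$ freely generate a free algebra.
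\end{proof}

\section{The sphere theorem}\label{sec:sphere}

In this section $\Phi$ is an arbitrary potential and $G$ is the tangent cone of $\hL$.

Let $\delta$ be a nonzero double derivation of $\hL$. Its \emph{order} is the largest integer $d$ such that $\delta(a)\in\cF^{|a|+d}(\hL\hot\hL)$ for all arrows $a$. By the Leibniz rule, $\delta$ maps $\cF^n$ into $\cF^{n+d}$ for all $n$. It therefore induces a nonzero double derivation $\bar\delta$ of $G$ of degree $d$, its \emph{leading form}.

\begin{lemma}\label{leading}
Suppose that $G$ is prime, that $G\neq k$, and that $\Phi$ is not aspherical. Then $\hL$ has a double derivation whose leading form is outer.
\end{lemma}

\begin{proof}
First we show that $\ad\xi\neq0$ for nonzero $\xi\in\hL\hot\hL$. Otherwise the leading term $\bar\xi\in G\ot G$ commutes with $G$. Let $\bar\xi_m\in G_m\ot G$ be its nonzero component with $m$ maximal. For homogeneous $u\in G_{>0}$, compare the components of $u\bar\xi=\bar\xi u$ in $G_{m+|u|}\ot G$. This gives $u\bar\xi_m=0$, contrary to \eqref{ann}.

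By Proposition \ref{criterion}, $\hL$ thus has an outer double derivation $\delta$, say of order $d$. Suppose that $\bar\delta$ is inner. Then $\bar\delta=\ad\bar\xi$ with $\bar\xi\in(G\ot G)_d$ commuting with $l$. Lift $\bar\xi$ to an element $\xi\in\cF^d(\hL\hot\hL)$ commuting with $l$. Then $\delta-\ad\xi$ is outer and has order greater than $d$. If this step could be repeated forever, the corrections $\xi$ would form a convergent series and $\delta$ would be inner. So it stops at a derivation with outer leading form.
\end{proof}

\begin{theorem}[Sphere theorem]\label{sphere}
Suppose that $G$ is prime and $G\neq k$. Then $\Phi$ is aspherical, or $\dim G_n$ is bounded, or $G$ is large. In the first case $\hD\to\hL$ is a quasi-isomorphism and $\hL$ is topologically $3$-Calabi-Yau.
\end{theorem}

\begin{proof}
If $\Phi$ is not aspherical, then $G$ has an outer double derivation by Lemma \ref{leading}, and Theorem \ref{ends}(2) applies. The last statement is part of Proposition \ref{criterion}.
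\end{proof}

\begin{corollary}\label{growth}
Let $\Phi$ be weighted homogeneous, and suppose that $\Lm=\Lm(Q,\Phi)$ is prime.
\begin{enumerate}
\item[$(1)$] Suppose that $\dim\Lm_n$ is unbounded. If $\Lm$ has subexponential growth, or is left or right noetherian, or satisfies a polynomial identity, then $\Phi$ is aspherical and the Hilbert series of $\Lm$ is given by \eqref{hilbert}.
\item[$(2)$] The same conclusion holds if $\Lm\neq k$ and every representation of $\Lm$ is nilpotent.
\item[$(3)$] Either $\Lm$ has exponential growth, or $\GK\Lm$ is a nonnegative integer.
\end{enumerate}
\end{corollary}

\begin{proof}
A large algebra has exponential growth and satisfies no polynomial identity. A left or right noetherian locally finite graded algebra has subexponential growth \cite{SZ}. This proves (1). Part (2) follows from Lemma \ref{leading} and Theorem \ref{ends}(1).

For (3), assume subexponential growth. If $\dim\Lm_n$ is bounded, then $\GK\Lm$ is $0$ or $1$. Otherwise the Hilbert series is rational by (1), with nonnegative integer coefficients and no pole in the open unit disc. Its poles are then roots of unity, and $\GK\Lm$ is the order of the pole at $1$.
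\end{proof}

\begin{example}
Each alternative in Theorem \ref{sphere} is needed. The potential $xyz-xzy$ gives $k[x,y,z]$, which satisfies only the first. The zero potential on one loop gives $k[x]$, which satisfies only the second. The zero potential on two loops gives $k\langle x,y\rangle$, which satisfies only the third.

Primeness cannot be dropped. Take two vertices with a loop at each and one arrow between them, and let $\Phi=0$. The Jacobi algebra has quadratic growth, and $\Phi$ is not aspherical.
\end{example}

\section{Finite determinacy}\label{sec:fd}

From now on $k=\CC$. A potential $\Phi$ is \emph{finitely determined} if there is an $n$ such that every potential agreeing with $\Phi$ up to length $n$ is obtained from $\Phi$ by an $l$-algebra automorphism of the complete path algebra. Let $\Tr(\hL)$ be the quotient of $\hL$ by the closure of $[\hL,\hL]$. By \cite[Theorem 1.1]{HZ2}, $\Phi$ is finitely determined if and only if $\Tr(\hL)$ is finite dimensional. This holds in particular for rigid potentials, for which $\Tr(\hL)=l$.

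We use repeatedly that a complex matrix $Y$ which is not nilpotent has $\tr Y^n\neq0$ for infinitely many $n$.

\subsection{Traces from cuts}

\begin{theorem}\label{formal-trace}
Suppose that $\Phi$ is finitely determined and that the tangent cone $G$ is prime and different from $\CC$. Then $\Phi$ is aspherical.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{leading} there is a double derivation $\delta$ of $\hL$ with outer leading form $\bar\delta$, say of degree $d$. Apply Proposition \ref{periodic} to $G$ and $\bar\delta$. We obtain integers $m_q>d$, functionals $\phi_q\in(G_{m_q})^*$ and a non-nilpotent representation $\rho$ of $G$. We shall lift $\rho$ to a representation of $\hL$ over $\CC[[\hbar]]$.

Split the filtration, so that $\hL=\prod_nG_n$ as a filtered vector space. Extend $\phi_q$ to $\hL$ by zero on the other factors. Since $\phi_q$ kills the ideal $\cF^{m_q+1}\hL$, the map
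\[
T_q=(\phi_q\ot1)\circ\delta:\cF^{m_q+1}\hL\to\hL
\]
is right $\hL$-linear. It sends $\cF^n$ into $\cF^{n+d-m_q}$.

Put $M=\bigoplus_q\CC[[\hbar]]\ot G_{\leq m_q}$. For $u\in\hL$ write $u=u_{\leq}+u_{>}$ with $u_\leq\in G_{\leq m_q}$ and $u_>\in\cF^{m_q+1}\hL$. Define $\nu_q:\hL\to M$ by
\[
\nu_q(u)=1\ot u_{\leq}+\hbar^{m_q-d}\,\nu_{q+1}(T_qu_>),
\]
where the first term lies in the $q$-th summand. The recursion converges $\hbar$-adically.

Let $x\in\hL$ act $\CC[[\hbar]]$-linearly on $M$ by $\nu_q(u)\cdot x=\nu_q(ux)$ for $u\in G_{\leq m_q}$. For general $u$, the right linearity of $T_q$ shows that $\Delta_q(u)=\nu_q(u)\cdot x-\nu_q(ux)$ satisfies
\[
\Delta_q(u)=\hbar^{m_q-d}\,\Delta_{q+1}(T_qu_>).
\]
Hence $\Delta_q=0$, and $M$ is a right $\hL$-module.

Filter $M$ by total weight, giving $\hbar$ weight one. The maps $\nu_q$ preserve the filtrations. Their leading parts are the maps \eqref{nu} for $\bar\delta$, specialized along $[y]_q\mapsto\phi_q(y)\hbar^{m_q-d}$. So the associated graded module of $M$ becomes $\rho$ at $\hbar=1$. For $x\in\cF^n\hL$ with class $\bar x\in G_n$, it follows that
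\[
\tr(x\mid M)=\tr\rho(\bar x)\,\hbar^n+O(\hbar^{n+1}).
\]
Thus $x\mapsto\tr(x\mid M)$ is continuous and induces a linear map $\Tr(\hL)\to\CC[[\hbar]]$. As $\rho$ is not nilpotent, its image contains series of infinitely many different orders. So $\Tr(\hL)$ is infinite dimensional, a contradiction.
\end{proof}

\subsection{Traces of aspherical potentials}

Let $\Phi$ be homogeneous of weight $w$. Write $\Tr_n=(\Lm/[\Lm,\Lm])_n$, so that $\Tr(\hL)=\prod_n\Tr_n$, and let $Z$ be the centre of $\Lm$. The following inequality comes from the Euler characteristic computation of \cite{Igu,EG}. In it $\varphi$ denotes Euler's function.

\begin{lemma}\label{euler}
Suppose that $\Phi$ is aspherical, and define integers $\chi_n$ by
\[
\sum_{n\geq1}\chi_nT^n=-\sum_{g\geq1}\frac{\varphi(g)}{g}\log\det P(T^g).
\]
Then $\dim\Tr_n+\dim Z_{n-w}\geq\chi_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
The dg-algebra $\fD$ is the tensor algebra over $l$ of $V=V_1\oplus V_2\oplus V_3$. The bimodule $V$ has positive weights, and its signed Hilbert series is $1-P(T)$. Since $\fD$ resolves $\Lm$, the complex $\fD/[\fD,\fD]$ computes the cyclic homology $HC_*(\Lm)$ in positive weights \cite{FT}.

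In positive weights this complex is the sum over $m\geq1$ of the $\ZZ/m$-coinvariants of the $m$-th cyclic tensor power of $V$ over $l$. A rotation of order $g$ has graded supertrace $\tr\big((1-P(T^g))^{m/g}\big)$ on that tensor power. So the generating function of the Euler characteristics of $HC_*(\Lm)_n$ is
\[
\sum_{m\geq1}\frac1m\sum_{g\mid m}\varphi(g)\tr\big((1-P(T^g))^{m/g}\big)=\sum_{n\geq1}\chi_nT^n .
\]

In positive weights there are exact sequences $0\to HC_{j-1}\to HH_j\to HC_j\to0$ \cite[Theorem 4.1.13]{Lod}. The Ginzburg complex shows that $HH_j(\Lm)=0$ for $j>3$ and that $HH_3(\Lm)_n\cong Z_{n-w}$. Hence $HC_j(\Lm)_n=0$ for $j\geq3$, and $HC_2(\Lm)_n\cong Z_{n-w}$. Therefore
\[
\chi_n=\dim\Tr_n-\dim HC_1(\Lm)_n+\dim Z_{n-w}.\qedhere
\]
\end{proof}

\begin{theorem}\label{graded-trace}
Let $\Phi$ be weighted homogeneous and finitely determined. Suppose that $\Lm$ is prime and $\Lm\neq\CC$. Then:
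\begin{enumerate}
\item[$(1)$] every representation of $\Lm$ is nilpotent, and $\Lm$ satisfies no polynomial identity;
\item[$(2)$] $Z$ contains two algebraically independent elements, and $\dim Z_n$ has exponential growth along a subsequence if $\Lm$ has exponential growth;
\item[$(3)$] $\GK\Lm\geq4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The character of a non-nilpotent representation is nonzero on $\Tr_n$ for infinitely many $n$. So there is no such representation. In a finitely generated prime algebra with a polynomial identity, the kernels of the finite dimensional simple representations intersect in zero \cite[Theorem 13.10.3]{MR}. For $\Lm$ all these kernels contain $\Lm_{>0}$, so $\Lm$ satisfies no such identity.

(2) By Theorem \ref{formal-trace}, $\Phi$ is aspherical. So Lemma \ref{euler} gives $\dim Z_{n-w}\geq\chi_n$ for all large $n$. The polynomial $\det P(T)$ has integer coefficients and constant term one. Write $\det P(T)=\prod_\alpha(1-\mu_\alpha T)$ and $p_n=\sum_\alpha\mu_\alpha^n$. Then
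\[
\chi_n=\frac1n\sum_{m\mid n}\varphi(n/m)\,p_m .
\]

Suppose first that $\lambda=\max_\alpha|\mu_\alpha|>1$. By \eqref{hilbert} this is the case whenever $\Lm$ has exponential growth. By Dirichlet's approximation theorem there are infinitely many $n$ such that every $\mu_\alpha^n$ has argument in $[-\pi/3,\pi/3]$. For these $n$ we have $p_n\geq\lambda^n/2$. The terms with $m<n$ contribute $O(\lambda^{n/2})$ to $\chi_n$. So $\chi_n\geq\lambda^n/(3n)$ for infinitely many $n$.

Otherwise all $\mu_\alpha$ are roots of unity, by Kronecker's theorem. Then $\det P(T)$ is a finite product $\prod_m(1-T^m)^{e_m}$ with $e_m\in\ZZ$, and $\chi_n=\sum_{m\mid n}e_m$. For sufficiently divisible $n$ this equals $e=\sum_me_m$, the order of vanishing of $\det P$ at $1$. If $e\leq1$, then $h(T)$ has at most a simple pole at $1$, and evaluating at $T=1-1/n$ gives $\dim\Lm_{\leq n}=O(n)$. A finitely generated algebra of Gelfand-Kirillov dimension at most one satisfies a polynomial identity \cite{SSW}, and this contradicts (1). So $e\geq2$.

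In both cases $Z$ contains two linearly independent elements $z_1,z_2$ of the same degree. The centre of a prime algebra is a domain, and a homogeneous polynomial in two variables over $\CC$ is a product of linear forms. So $z_1,z_2$ are algebraically independent.

(3) Let $L=\CC(z_1,z_2)$. As $\Lm$ is prime, it embeds in the finitely generated $L$-algebra $\Lm_L=\Lm\ot_{\CC[z_1,z_2]}L$. Let $r_n$ be the dimension of the $L$-span of $\Lm_{\leq n}$. Multiplying $r_n$ independent elements by the monomials in $z_1,z_2$ of weight at most $n$ gives $\dim\Lm_{\leq2n}\geq Cn^2r_n$ for a constant $C>0$. Hence $\GK_L\Lm_L\leq\GK\Lm-2$.

If $\GK\Lm<4$, then $\GK\Lm\leq3$ by Corollary \ref{growth}(3), and so $\GK_L\Lm_L\leq1$. By \cite{SSW} the algebra $\Lm_L$, and with it $\Lm$, then satisfies a polynomial identity. This contradicts (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boc} R. Bocklandt, \emph{Graded Calabi Yau algebras of dimension 3}, J. Pure Appl. Algebra 212 (2008): 14--32.

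\bibitem{Bro} N. Broomhead, \emph{Dimer models and Calabi-Yau algebras}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem{BW} G. Brown, M. Wemyss, \emph{Local normal forms of noncommutative functions}, arXiv:2111.05900.

\bibitem{Dav} B. Davison, \emph{Consistency conditions for brane tilings}, J. Algebra 338 (2011): 1--23.

\bibitem{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008): 59--119.

\bibitem{EG} P. Etingof, V. Ginzburg, \emph{Noncommutative complete intersections and matrix integrals}, Pure Appl. Math. Q. 3 (2007): 107--151.

\bibitem{FT} B. Feigin, B. Tsygan, \emph{Additive K-theory}, in: K-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer (1987): 67--209.

\bibitem{Gin} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

\bibitem{HZ1} Z. Hua, G.-S. Zhou, \emph{Noncommutative Mather-Yau theorem and its applications to Calabi-Yau algebras}, arXiv:1803.06128.

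\bibitem{HZ2} Z. Hua, G.-S. Zhou, \emph{Finite determinacy and rigidity of quiver potentials}, arXiv:2610.35466.

\bibitem{Igu} K. Igusa, \emph{Cyclic homology and the determinant of the Cartan matrix}, J. Pure Appl. Algebra 83 (1992): 101--119.

\bibitem{IS} N. Iyudu, S. Shkarin, \emph{Potential algebras with few generators}, arXiv:1806.06829.

\bibitem{KY} B. Keller, D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011): 2118--2168.

\bibitem{Lod} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer (1998).

\bibitem{MR} J. C. McConnell, J. C. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc. (2001).

\bibitem{MoR} S. Mozgovoy, M. Reineke, \emph{On the noncommutative Donaldson-Thomas invariants arising from brane tilings}, Adv. Math. 223 (2010): 1521--1544.

\bibitem{Pap} C. D. Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity of knots}, Ann. of Math. 66 (1957): 1--26.

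\bibitem{RR} H. Radjavi, P. Rosenthal, \emph{Simultaneous triangularization}, Universitext, Springer (2000).

\bibitem{Sch} M. P. Sch\"utzenberger, \emph{On the definition of a family of automata}, Information and Control 4 (1961): 245--270.

\bibitem{SSW} L. W. Small, J. T. Stafford, R. B. Warfield, \emph{Affine algebras of Gelfand-Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. 97 (1985): 407--414.

\bibitem{Sta} J. Stallings, \emph{Group theory and three-dimensional manifolds}, Yale University Press (1971).

\bibitem{SZ} D. R. Stephenson, J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. 125 (1997): 1593--1605.

\bibitem{VdB} M. Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008): 5711--5769.

\end{thebibliography}
\end{document}
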